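\documentclass[a4paper,12pt,fleqn]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem*{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Bad}{\mathrm{Bad}}
\newcommand{\Card}{\operatorname{Card}}

\title[Ergodicity of piecewise smooth cocycles]{A short proof of ergodicity for piecewise smooth cocycles over rotations of tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the ergodicity theorems of Chevallier and Conze for piecewise smooth cocycles with values in $\R$ or $\R^2$ over badly approximable rotations of $\T^2$. One argument covers both cases, works on tori of any dimension, and needs no Diophantine condition on the discontinuities.
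\end{abstract}

\maketitle
\tableofcontents

\section*{\bf Introduction}

Let $X=\T^\rho=\R^\rho/\Z^\rho$, with Haar measure $\mu$, and let $T:x\mapsto x+\alpha$ be a rotation of $X$. It is ergodic when $\alpha$ is \emph{totally irrational}, that is, when $1,\alpha_1,\dots,\alpha_\rho$ are independent over $\Q$. A measurable function $\varphi:X\to\R^d$ defines a cocycle $(\varphi_n)$ and a skew product $\tilde T_\varphi$ on $X\times\R^d$:
\[
\varphi_n(x)=\sum_{k=0}^{n-1}\varphi(T^kx),\qquad \tilde T_\varphi(x,z)=(Tx,z+\varphi(x)).
\]
One calls the cocycle ergodic when $\tilde T_\varphi$ is ergodic for the measure $\mu\otimes dz$.

On the circle, ergodicity is known for many step functions (see for example \cite{Or83}) and for piecewise smooth centered functions with $\int\varphi'\neq0$ (Pask \cite{Pa90}). These results rest on the Denjoy--Koksma inequality, which fails for $\rho=2$ \cite{Yo80}.

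Chevallier and Conze \cite{ChCo25} found a way around this for functions on $\T^2$ that are smooth outside finitely many horizontal and vertical lines. They combine recurrence, density points and the linear variation of $\varphi_n$ at the scale $1/n$. Their Theorems 3.5 and 3.9 treat $d=1$ and $d=2$. Both assume that the relevant coordinates of $\alpha$ are badly approximable, and that the differences between the discontinuities are badly approximable with respect to these coordinates.

Our purpose is to prove these two theorems more simply. We keep the same three ingredients, but apply them directly to the vertical fibres of an invariant set. A single inequality, (\ref{key}) below, then shows that a fibre is invariant under an open set of translations. This removes the essential values, the auxiliary partitions and the special density theorem of \cite{ChCo25}. It also removes the hypothesis on the discontinuities, and with it the use of Schmidt games.

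The main result is Theorem \ref{main}; its proof, with its one lemma, occupies Subsections \ref{class} and \ref{erg}. The two theorems of \cite{ChCo25} are contained in Corollary \ref{twodim}. Section \ref{rec} is needed only for the assertion on Hausdorff dimension in that corollary. In Section \ref{triangle} we prove the remaining ergodicity theorem of \cite{ChCo25}, on compact extensions, for every ergodic rotation.

\section{\bf Preliminaries}

\subsection{Recurrence}

The cocycle is \emph{recurrent} if $\liminf_n|\varphi_n(x)|=0$ for a.e.\ $x$, where $|\cdot|$ is the Euclidean norm. This is equivalent to the conservativity of $\tilde T_\varphi$: no set of positive measure has pairwise disjoint iterates. In that case almost every point of a measurable set returns to it infinitely often (see \cite{Sch77,Aa97}). For the set $B\times\{|z|\le1\}$, with $B\subset X$ measurable, this gives:
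\begin{equation}\label{return}
\text{for a.e. }x\in B,\quad T^nx\in B\text{ and }|\varphi_n(x)|\le2\text{ for infinitely many }n\ge1.
\end{equation}
By Atkinson's theorem \cite{At76}, if $T$ is ergodic, $d=1$ and $\varphi$ is integrable and centered, then the cocycle is recurrent.

\subsection{Diophantine conditions}\label{dioph}

We write $\{t\}$ for the fractional part of $t\in\R$ and $\|t\|$ for its distance to $\Z$. The set of \emph{badly approximable} numbers is
\[
\Bad=\{\theta\in\R:\ \inf_{k\ge1}k\|k\theta\|>0\}.
\]
We will use the following classical facts.

a) If $\alpha$ is totally irrational and $g$ is Riemann integrable on $X$, then $\frac1n\sum_{k<n}g\circ T^k$ converges uniformly to $\int g\,d\mu$ (Weyl).

b) If $q$ is the denominator of a convergent of an irrational $\theta$, then $\|k\theta\|>1/(2q)$ for $0<k<q$.

c) $\dim_H\Bad=1$ (Jarn\'\i k \cite{Ja28}). Since $\dim_H(E\times E)\ge2\dim_HE$ for Borel sets \cite[Ch.~8]{Ma95}, we have $\dim_H(\Bad\times\Bad)=2$.

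d) If $E\subset\R^2$ is Borel and $0<\sigma<\dim_HE$, then $E$ carries a probability measure that gives mass $O(t^\sigma)$ to every disc of radius $t$ (Frostman's lemma, \cite[Ch.~8]{Ma95}).

\section{\bf Recurrence for values in $\R^2$}\label{rec}

In this section $\rho=d=2$. We start with a known criterion (cf.\ \cite{ChCo09}).

\begin{lem}\label{growth}
If $\|\varphi_n\|_2=o(\sqrt n)$, the cocycle is recurrent.
\end{lem}

\begin{proof}
Otherwise some set $W\subset X\times\{|z|\le R\}$ of measure $w>0$ has disjoint iterates. Put $\delta_N=1+\max_{n<N}\|\varphi_n\|_2=o(\sqrt N)$ and fix $L>0$ with $\pi R^2/L^2\le w/2$. By Chebyshev's inequality, each of the sets $\tilde T_\varphi^nW$, $0\le n<N$, has at least half of its measure in $X\times\{|z|\le R+L\delta_N\}$. So $Nw/2\le\pi(R+L\delta_N)^2=o(N)$, which is absurd.
\end{proof}

The next proposition replaces the recurrence theorem \cite[Theorem 2.5]{ChCo25}, which we do not reprove. That theorem gives the better bound $5/3$ for more regular functions, but any bound below $2$ is enough here. Step 2 is the Fourier estimate used in its proof.

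\begin{prop}\label{exceptional}
Let $\varphi\in L^2(\T^2,\R^2)$ be centered, with $\|\varphi(\cdot+u)-\varphi\|_2^2=O(|u|)$. Outside a set of Hausdorff dimension at most $19/10$, every $\alpha\in\R^2$ is totally irrational and makes the cocycle recurrent.
\end{prop}

\begin{proof}
Sums are over $h\in\Z^2\setminus\{0\}$, and $\hat\varphi(h)$ denotes a Fourier coefficient.

{\it 1) We have $\sum|h|^{1/2}|\hat\varphi(h)|^2<\infty$.} By the hypothesis and Parseval's identity,
\[
\sum|\hat\varphi(h)|^2\int_{|u|\le1}\frac{|e^{2\pi ih\cdot u}-1|^2}{|u|^{5/2}}\,du=\int_{|u|\le1}\frac{\|\varphi(\cdot+u)-\varphi\|_2^2}{|u|^{5/2}}\,du<\infty.
\]
The change of variable $v=|h|u$ and a rotation show that the integral on the left is at least a positive constant times $|h|^{1/2}$.

{\it 2) A sufficient condition.} Put $S(\alpha)=\sum|\hat\varphi(h)|^2/\|h\cdot\alpha\|$ if $\alpha$ is totally irrational, and $S(\alpha)=\infty$ otherwise. If $S(\alpha)<\infty$, then
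\[
\frac1n\|\varphi_n\|_2^2\le\sum|\hat\varphi(h)|^2\,\frac1n\min\Big(n,\frac1{\|h\cdot\alpha\|}\Big)^2\longrightarrow0,
\]
because each term tends to $0$ and is bounded by the corresponding term of $S(\alpha)$. The cocycle is then recurrent by Lemma \ref{growth}.

{\it 3) The exceptional set.} Suppose that $E=\{\alpha\in[0,1]^2:S(\alpha)=\infty\}$ has dimension greater than $19/10$. Let $m$ be a Frostman measure on $E$ with exponent $1+s$, where $9/10<s<1$. For $0<\varepsilon\le1$, the set $\{\alpha\in[0,1]^2:\|h\cdot\alpha\|\le\varepsilon\}$ lies in $O(|h|)$ strips of width $2\varepsilon/|h|$, hence in $O(|h|^2/\varepsilon)$ discs of radius $\varepsilon/|h|$. Its $m$-measure is therefore $O(|h|^{1-s}\varepsilon^s)$. It follows that $m$-a.e.\ $\alpha$ is totally irrational and that
\[
\int\|h\cdot\alpha\|^{-9/10}\,dm(\alpha)=O(|h|^{1/10}).
\]
Since $t\mapsto t^{9/10}$ is subadditive and $a^{9/10}b^{1/10}\le a+b$, we get
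\[
\int S^{9/10}\,dm\le C\sum|\hat\varphi(h)|^{9/5}|h|^{1/10}\le C\sum\big(|h|^{1/2}|\hat\varphi(h)|^2+|h|^{-7/2}\big)<\infty.
\]
This contradicts $m(E)=1$.
\end{proof}

\section{\bf Ergodic cocycles over rotations on $\T^\rho$}

Besides \cite{ChCo25}, the proof below draws on two lines of earlier work.

-- Chaika and Robertson \cite{ChRo19} use return times with bounded ergodic sums for step cocycles over interval exchanges. In that setting, Argentieri, Berk and Trujillo \cite{ABT24} avoid essential values by comparing nearby orbits and showing that the fibres of an invariant measure are translation invariant. We treat the fibres of an invariant set in the same spirit.

-- Over a badly approximable rotation, two orbits at distance $O(1/n)$ are separated by a discontinuity only a bounded number of times in $n$ steps. This observation underlies the work of Fr\k{a}czek and Lema\'nczyk on Ratner's property \cite{FrLe06,FrLe10}.

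\subsection{Class $\F_{\rho,d}$}\label{class}

Let $1\le d\le\rho$. We let $u\in\R^d$ act on the first $d$ coordinates of $x\in X$, and write the result $x+u$.

\begin{definition}
A bounded centered Borel function $\varphi:X\to\R^d$ belongs to $\F_{\rho,d}$ if there are finite sets $J_1,\dots,J_\rho\subset\T$ such that, outside the grid
\[
\Gamma=\{x\in X:\ x_i\in J_i\text{ for some }i\le\rho\},
\]
the partial derivatives $\partial_1\varphi,\dots,\partial_d\varphi$ exist and are continuous and bounded. We denote by $D\varphi$ the $d\times d$ matrix with these columns (taken to be $0$ on $\Gamma$), and put $M=\int D\varphi\,d\mu$.
\end{definition}

{\bf The ergodic sums at the scale $1/n$.}
Let $\varphi\in\F_{\rho,d}$, and let $\alpha$ be totally irrational with $\alpha_1,\dots,\alpha_d\in\Bad$. Choose $c\in(0,1)$ such that $\|k\alpha_i\|\ge c/k$ for all $k\ge1$ and $i\le d$, and put $Q=[0,c]^d$.

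\begin{lem}\label{scale}
Let $x$ be a point whose orbit avoids $\Gamma$, and set
\[
\psi_n(u)=\varphi_n(x+u/n)-\varphi_n(x),\qquad u\in Q.
\]
\noindent
a) There is a constant $C$ such that $|\psi_n|\le C$ on $Q$ for all $n$.

\noindent
b) Every infinite set of positive integers contains a sequence along which $\psi_n(u)\to b+Mu$ for all $u$ in some open cube $U\subset Q$, for some $b\in\R^d$.
\end{lem}

\begin{proof}
Let $r=\sum_{i\le d}\Card J_i$. For $i\le d$, the points $x_i+k\alpha_i$, $0\le k<n$, are more than $c/n$ apart. So, for each $\beta\in J_i$, the equation
\[
x_i+k\alpha_i+t/n=\beta\bmod1,\qquad 0\le k<n,\quad 0\le t\le c,
\]
has at most one solution $(k,t)$. The coordinates of index $i>d$ do not move with $u$ and stay outside $J_i$. Hence the condition $T^kx+u/n\in\Gamma$, with $0\le k<n$ and $u\in Q$, involves at most $r$ values of $k$, and it forces $u$ onto one of at most $r$ hyperplanes $\{u_i=t\}$.

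a) For these values of $k$, the difference $\varphi(T^kx+u/n)-\varphi(T^kx)$ is bounded by $2\|\varphi\|_\infty$. For the others it is bounded by $\|D\varphi\|_\infty|u|/n$. Now sum over $k$.

b) Divide $Q$ into $(r+1)^d$ equal cubes. The interior $U$ of one of them misses all the hyperplanes. Along a subsequence, $U$ does not depend on $n$ and, by a), $\psi_n$ converges at the center of $U$. On $U$ the function $\psi_n$ is $C^1$, and
\[
D\psi_n(u)=\frac1n\sum_{k<n}D\varphi\big(T^k(x+u/n)\big)\longrightarrow M
\]
uniformly, since $D\varphi$ is Riemann integrable. The assertion follows.
\end{proof}

\subsection{Ergodicity for $\varphi\in\F_{\rho,d}$}\label{erg}

\begin{thm}\label{main}
Let $\varphi\in\F_{\rho,d}$ with $\det M\ne0$. Let $\alpha$ be totally irrational with $\alpha_1,\dots,\alpha_d\in\Bad$. If the cocycle $(\varphi_n)$ is recurrent, then it is ergodic.
\end{thm}

\begin{proof}
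Let $A\subset X\times\R^d$ be an invariant Borel set. After removing a null set we may assume that $\tilde T_\varphi A=A$ exactly. We view the fibres $f_x=1_A(x,\cdot)$ as elements of $L^1(\R^d,e^{-|z|}dz)$, whose norm we denote by $\|\cdot\|_w$. The translations $\tau_vg=g(\cdot+v)$ satisfy $\|\tau_vg\|_w\le e^{|v|}\|g\|_w$, and $v\mapsto\tau_vg$ is continuous. The invariance of $A$ reads
\begin{equation}\label{inv}
f_x=\tau_{\varphi_n(x)}f_{T^nx},\qquad x\in X,\ n\ge1.
\end{equation}

{\it 1) Choice of a point.} We claim that
\[
\omega_n(x):=\int_Q\|f_{x+u/n}-f_x\|_w\,du\longrightarrow0\quad\text{for a.e. }x.
\]
Indeed, let $g$ run over a countable dense subset of the weighted $L^1$ space. Apply Lebesgue's differentiation theorem in the first $d$ variables, together with Fubini's theorem, to the functions $x\mapsto\|f_x-g\|_w$. For a.e.\ $x$ this gives $\limsup_n\omega_n(x)\le2c^d\|f_x-g\|_w$ for all these $g$, and the claim follows.

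By Egorov's theorem, $\omega_n\to0$ uniformly on a set $B$ of positive measure. By (\ref{return}), almost every $x\in B$ has an orbit that avoids $\Gamma$ and an infinite set of times $n$ with $T^nx\in B$ and $|\varphi_n(x)|\le2$. Fix such an $x$.

{\it 2) Comparison of the fibres.} Let $n$ be one of these times and let $u\in Q$. Put $y=T^nx$ and $v=\varphi_n(x+u/n)=\varphi_n(x)+\psi_n(u)$. By Lemma \ref{scale}\,a), $|v|\le C+2$. Applying (\ref{inv}) at $x$ and at $x+u/n$, we get
\[
\tau_{\psi_n(u)}f_x=\tau_vf_y,\qquad f_{x+u/n}=\tau_vf_{y+u/n}.
\]
Hence $\tau_{\psi_n(u)}f_x-f_x=\tau_v(f_y-f_{y+u/n})+(f_{x+u/n}-f_x)$, and so
\begin{equation}\label{key}
\int_Q\|\tau_{\psi_n(u)}f_x-f_x\|_w\,du\le e^{C+2}\,\omega_n(y)+\omega_n(x).
\end{equation}

{\it 3) Conclusion.} Since $x$ and $y$ lie in $B$, the right side of (\ref{key}) tends to $0$ along our set of times. Pass to the subsequence given by Lemma \ref{scale}\,b). By Fatou's lemma and the continuity of translations,
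\[
\tau_{b+Mu}f_x=f_x\quad\text{for all }u\in U.
\]
As $M$ is invertible, the group of periods of $f_x$ contains the nonempty open set $b+MU$, so it is $\R^d$. Thus $f_x$ is a.e.\ equal to $0$ or a.e.\ equal to $1$.

This holds for a.e.\ $x\in B$, so one of the sets $\{x:f_x=0\text{ a.e.}\}$ and $\{x:f_x=1\text{ a.e.}\}$ has positive measure. Both are $T$-invariant by (\ref{inv}), so that set has full measure. Therefore $A$ is null or conull.
\end{proof}

\begin{rem}
In \cite{ChCo25}, the hypothesis on the discontinuities ensures that the rectangle of continuity of $\varphi_n$ containing $x$ is not too thin. Here the cube $x+U/n$ need not contain $x$. The jumps crossed on the way to it only change the vector $b$, whose value plays no role.
\end{rem}

\subsection{The case of $\T^2$}

\begin{cor}\label{twodim}
1) Let $\varphi\in\F_{2,1}$ with $\int\partial_1\varphi\,d\mu\ne0$. If $\alpha$ is totally irrational and $\alpha_1\in\Bad$, the cocycle is ergodic.

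2) Let $\varphi\in\F_{2,2}$ with $\det M\ne0$.

A) If $\alpha$ is totally irrational, $\alpha_1,\alpha_2\in\Bad$ and the cocycle is recurrent, then it is ergodic.

B) The set of $\alpha\in\R^2$ for which the cocycle is ergodic has Hausdorff dimension $2$.
\end{cor}

\begin{proof}
Assertions 1) and 2A) are cases of Theorem \ref{main}; in 1), recurrence is given by Atkinson's theorem.

For 2B), the segment from $x$ to $x+u$ meets $\Gamma$ only for $x$ in a set of measure $O(|u|)$, and $\varphi(x+u)-\varphi(x)=O(|u|)$ for all other $x$. So Proposition \ref{exceptional} applies. By 2A), the cocycle is ergodic for all $\alpha\in\Bad\times\Bad$ outside a set of dimension at most $19/10$. Since $\Bad\times\Bad$ has dimension $2$, so does the set that remains.
\end{proof}

The classes $\F_1$ and $\F_2$ of \cite{ChCo25} consist of centered functions that, together with the relevant first derivatives, extend continuously to the closure of each rectangle of a grid. Up to their values on the grid, they are contained in $\F_{2,1}$ and $\F_{2,2}$. In the notation of that paper, $M=\lambda_1(\varphi)$ for $d=1$ and $M=(\lambda_j(\varphi^i))_{i,j}$ for $d=2$.

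Its hypotheses $H_1$ and $H_2$ require, for $i=1$ and for $i=1,2$ respectively, that
\[
\inf_{k\ne0}|k|\,\|k\alpha_i-(\beta-\beta')\|>0\qquad\text{for all }\beta,\beta'\in J_i.
\]
The case $\beta=\beta'$ says that $\alpha_i\in\Bad$, and it is the only case we use. So Corollary \ref{twodim} contains Theorem 3.5 and both parts of Theorem 3.9 of \cite{ChCo25}. The bound on second derivatives assumed there for part B is not needed.

\section{\bf Compact extensions for the triangle $\Delta_0$}\label{triangle}

Let $g$ be the indicator of $\Delta_0=\{x\in[0,1)^2:x_1<x_2\}$. As noted in \cite{ChCo25},
\begin{equation}\label{saw}
g(x)=\{x_1-x_2\}+\{x_2\}-\{x_1\}.
\end{equation}
The following result is \cite[Theorem 4.3]{ChCo25} without the assumption that one of $\alpha_1$, $\alpha_2$, $\alpha_1-\alpha_2$ is in $\Bad$. As there, and as is classical on the circle, the proof compares nearby orbits whose ergodic sums differ by a single jump.

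\begin{thm}
If $\alpha\in\R^2$ and $a\in\R^d$ are totally irrational, the map $(x,y)\mapsto(x+\alpha,\,y+g(x)a)$ is ergodic on $\T^2\times\T^d$.
\end{thm}

\begin{proof}
Suppose that there is a nonconstant invariant $L^2$ function. Then one of its Fourier coefficients in $y$, of index $\ell\ne0$, is a nonzero function $H(x)$. It satisfies $H=e^{2\pi itg}\,H\circ T$ with $t=\ell\cdot a\notin\Z$. As $|H|$ is invariant, we may assume $|H|=1$. Then $e^{2\pi itg_n}=H/(H\circ T^n)$, so for all $n\ge1$ and $u\in\R^2$,
\begin{equation}\label{cob}
\big\|e^{2\pi it(g_n(\cdot+u)-g_n)}-1\big\|_1\le2\,\|H(\cdot+u)-H\|_1.
\end{equation}

Let $q$ be a denominator of $\alpha_1$. Put $u=(\frac1{2q},0)$ and $I=[1-\frac1{2q},1)\subset\T$. By (\ref{saw}), $g(x+u)-g(x)=1_I(x_1)-1_I(x_1-x_2)$. Hence $g_q(x+u)-g_q(x)=Y-Z$, where
\[
Y=\sum_{k<q}1_I(x_1+k\alpha_1),\qquad Z=\sum_{k<q}1_I\big(x_1-x_2+k(\alpha_1-\alpha_2)\big).
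\]
Under $\mu$, the variables $x_1$ and $x_1-x_2$ are independent and uniform. So $Y$ and $Z$ are independent nonnegative integer variables of mean $1/2$. By \ref{dioph}\,b), $Y\le1$. Therefore $\mu(Y=1)=1/2$ and $\mu(Z=0)\ge1/2$, and $Y-Z=1$ on a set of measure at least $1/4$.

For $n=q$, the left side of (\ref{cob}) is thus at least $|e^{2\pi it}-1|/4>0$. The right side tends to $0$ as $q\to\infty$, a contradiction.
\end{proof}

\begin{thebibliography}{ChCo25}

\bibitem[Aa97]{Aa97} J. Aaronson, \emph{An introduction to infinite ergodic theory}, Math. Surveys Monogr. 50, Amer. Math. Soc., 1997.

\bibitem[ABT24]{ABT24} F. Argentieri, P. Berk, F. Trujillo, Ergodicity of skew products over typical IETs, arXiv:2405.07645.

\bibitem[At76]{At76} G. Atkinson, Recurrence of co-cycles and random walks, J. London Math. Soc. (2) 13 (1976), 486--488.

\bibitem[ChRo19]{ChRo19} J. Chaika, D. Robertson, Ergodicity of skew products over linearly recurrent IETs, J. London Math. Soc. (2) 100 (2019); arXiv:1709.01575.

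\bibitem[ChCo09]{ChCo09} N. Chevallier, J.-P. Conze, Examples of recurrent or transient stationary walks in $\R^d$ over a rotation of $\T^2$, Contemp. Math. 485 (2009), 71--84.

\bibitem[ChCo25]{ChCo25} N. Chevallier, J.-P. Conze, Ergodicity of cocycles over 2-dimensional rotations, arXiv:2501.15905.

\bibitem[FrLe06]{FrLe06} K. Fr\k{a}czek, M. Lema\'nczyk, On mild mixing of special flows over irrational rotations under piecewise smooth functions, Ergodic Theory Dynam. Systems 26 (2006); arXiv:math/0601430.

\bibitem[FrLe10]{FrLe10} K. Fr\k{a}czek, M. Lema\'nczyk, Ratner's property and mixing for special flows over two-dimensional rotations, arXiv:1002.2734.

\bibitem[Ja28]{Ja28} V. Jarn\'\i k, Zur metrischen Theorie der diophantischen Approximationen, Prace Mat.-Fiz. 36 (1928--29), 91--106.

\bibitem[Ma95]{Ma95} P. Mattila, \emph{Geometry of sets and measures in Euclidean spaces}, Cambridge Univ. Press, 1995.

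\bibitem[Or83]{Or83} I. Oren, Ergodicity of cylinder flows arising from irregularities of distribution, Israel J. Math. 44 (1983), 127--138.

\bibitem[Pa90]{Pa90} D. A. Pask, Skew products over the irrational rotation, Israel J. Math. 69 (1990), 65--74.

\bibitem[Sch77]{Sch77} K. Schmidt, \emph{Cocycles on ergodic transformation groups}, Macmillan Lectures in Mathematics 1, Macmillan of India, 1977.

\bibitem[Yo80]{Yo80} J.-C. Yoccoz, Sur la disparition de propri\'et\'es de type Denjoy--Koksma en dimension 2, C. R. Acad. Sci. Paris S\'er. A-B 291 (1980), 655--658.

\end{thebibliography}

\end{document}
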